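# An Elementary Proof of Sub-quadratic Decoding for One-point Hermitian Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the result of Nielsen and Beelen that Guruswami–Sudan decoding and Power decoding of one-point Hermitian codes can be done in sub-quadratic time. Both decoders are assembled from two deterministic halving recursions that use only fast arithmetic and Gaussian elimination. The first finds small solutions of a polynomial congruence. The second finds roots directly in the coordinate ring of the curve, so that no function is converted to or from a power series.

## I. Introduction

This article concerns the cost of decoding a one-point Hermitian code of length $n$ past half its minimum distance. Nielsen and Beelen [1] were the first to bring this cost below $n^2$. They carry out the Guruswami–Sudan algorithm [2], with multiplicity $s$ and list size $\ell$, in $\tilde O(n^{(2+\omega)/3}\ell^\omega s)$ field operations, and Power decoding with $\ell$ powers in $\tilde O(n^{(2+\omega)/3}\ell^\omega)$. Here $2<\omega\le 3$ is any feasible exponent for matrix multiplication, and $\tilde O$ suppresses logarithmic factors. We give a simpler proof of both bounds, in Theorems 15 and 18.

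For interpolation, the proof in [1] starts from the module basis of Lee and O'Sullivan [3]. It embeds the weights into the matrix, calls the row reduction algorithm of Giorgi, Jeannerod and Villard [4], and normalises to weak Popov form. For root finding, it expands functions in power series, runs Alekhnovich's algorithm [5], and converts back. The conversions need a sparsity estimate and a second basis of the Riemann–Roch space.

Later decoders [6], [7], [8] handle general algebraic geometry codes. The last two also improve the factor $\ell^\omega s$ to $\ell^{\omega-1}s^2$, which we do not attempt. All three keep the outline of [1]: they call advanced polynomial matrix algorithms such as those of [9], call the power series root finder of [10], and then reconstruct each message from its series.

Our main simplification is in the root finding. We determine the coefficients of a root from the highest pole order downwards, as Wu and Siegel [11] do, and observe that $k$ steps of this descent depend only on the top $k$ weights of the input. Alekhnovich's halving therefore applies in the monomial basis itself. The descent ends exactly at the roots, so there is nothing to expand, reconstruct or verify. It also performs the final division in Power decoding.

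For interpolation and for the key equations, we solve the defining congruence directly by the recursion of Beckermann and Labahn [12], in the form given in [4]. Stated as a composition of isometries, this recursion accepts our weights as they are and has a proof of two paragraphs. No explicit module basis, weight embedding or normal form is needed. We use no result of [1].

Section II fixes the notation and lists the facts we cite. Section III solves the congruence problem. Sections IV and V treat the two decoders, and Section VI concludes. One routine computation is left to the appendix.

## II. One-point Hermitian Codes

Let $q$ be a prime power and $\mathbb F=\mathbb F_{q^2}$. The Hermitian curve $y^q+y=x^{q+1}$ has genus $g=q(q-1)/2$ and one point $P_\infty$ at infinity. Its coordinate ring $\mathcal A=\mathbb F[x,y]$ consists of the functions with no pole outside $P_\infty$. The *order* $\delta(a)$ of $a\in\mathcal A$ is its pole order at $P_\infty$, with $\delta(0)=-\infty$. For $d\in\mathbb Z$, put $\mathcal L_d=\{a\in\mathcal A:\delta(a)\le d\}$. The following facts are standard [13].

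**Proposition 1.**

1. The monomials $x^iy^j$ with $i\ge0$ and $0\le j<q$ form a basis of $\mathcal A$, and their orders $qi+(q+1)j$ are distinct. Moreover, $\dim\mathcal L_d\ge d+1-g$.
2. The curve has $n=q^3$ affine rational points $P_1,\dots,P_n$, with $q$ on each line $x=\alpha$. The function $G=x^{q^2}-x$ has a simple zero at each of them and no other zeros. Thus $a\in\mathcal A$ vanishes to order at least $e$ at every $P_i$ if and only if $G^e\mid a$.
3. A non-zero $a\in\mathcal A$ has at most $\delta(a)$ zeros, counted with multiplicity.

**Definition 2.** For $0\le m<n$, the one-point Hermitian code consists of the words $(f(P_1),\dots,f(P_n))$ with $f\in\mathcal L_m$.

We always write functions in the above basis. Let $\varphi_d$ be the basis monomial of order $d$, and let $[a]_d$ be its coefficient in $a$. If there is no such monomial, set $\varphi_d=0$ and $[a]_d=0$. A product is brought back to the basis by applying, once to each term, the rule
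$$x^iy^j=x^{i+q+1}y^{j-q}-x^iy^{j-q+1}\qquad(q\le j\le 2q-2).\tag{1}$$
The second monomial on the right has smaller order than the first. Hence top coefficients multiply:
$$[ab]_{d+e}=[a]_d\,[b]_e\qquad(a\in\mathcal L_d,\ b\in\mathcal L_e).\tag{2}$$

For $d\in\mathbb Z$, the *$d$-weight* of $x^iy^jz^t$ is $qi+(q+1)j+td$. For $Q=\sum_tQ_tz^t\in\mathcal A[z]$, let
$$\delta_d(Q)=\max_t\{\delta(Q_t)+td\}$$
be the largest $d$-weight of a term. This quantity is non-decreasing in $d$, and $\delta_d(UV)\le\delta_d(U)+\delta_d(V)$.

We count operations in $\mathbb F$, and give unit cost to arithmetic on exponents and weights. We rely on three classical deterministic tools.

- Univariate multiplication, division, gcd, multipoint evaluation and interpolation take quasi-linear time. Trivariate polynomials with partial degrees below $D_1,D_2,D_3$ can be multiplied in $\tilde O(D_1D_2D_3)$ operations [14].
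- Two $\rho\times\rho$ matrices over $\mathbb F[x]$ of degree at most $D\ge1$ can be multiplied in $\tilde O(\rho^\omega D)$ operations [15].
- Given $E\in\mathbb F^{\rho\times\rho}$, Gaussian elimination finds in $O(\rho^\omega)$ operations a unit lower triangular matrix $L$ such that the non-zero rows of $LE$ are linearly independent. This $L$ is the inverse of the first factor of the LSP decomposition [16].

Throughout, $r=(r_1,\dots,r_n)$ is the received word, and $R\in\mathcal A$ satisfies $R(P_i)=r_i$ and $\deg_xR<q^2$. To compute $R$, interpolate in $y$ on each line $x=\alpha$, and then interpolate each of the $q$ coefficients in $x$. This costs $\tilde O(n)$. Reversing the two steps encodes any $f\in\mathcal L_m$ at the same cost.

## III. Small Solutions of a Congruence

Both decoders look for a small vector satisfying a linear congruence over $\mathbb F[x]$. For weights $w\in(\frac12\mathbb Z)^\rho$, define the *norm* of $v\in\mathbb F[x]^\rho$ by
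$$\|v\|_w=\max_i\{q\deg v_i+w_i\}.$$

**Definition 3.** A *$w$-orthogonal basis* of a submodule $V\subseteq\mathbb F[x]^\rho$ is a pair $(B,w')$, consisting of a $\rho\times\rho$ matrix whose rows generate $V$ and a weight vector, such that
$$\|uB\|_w=\|u\|_{w'}\qquad\text{for all }u\in\mathbb F[x]^\rho.$$

Row $i$ of $B$ then has norm $w'_i$, and every non-zero vector of $V$ has norm $w'_i+qe$ for some $i$ and some integer $e\ge0$. So one of the rows has the least norm among the non-zero vectors of $V$. Likewise, if some vector of $V$ has integral norm, then the least integral norm is attained by a row.

**Proposition 4.** Let $M=\prod_{i=1}^D(x-\alpha_i)$ with given, not necessarily distinct, $\alpha_i\in\mathbb F$. Let $E\in\mathbb F[x]^{\rho\times\rho}$ have degree less than $D$. For any $w$, we can compute a $w$-orthogonal basis of
$$V=\{v\in\mathbb F[x]^\rho: vE\equiv0\bmod M\},$$
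with entries of degree at most $D$, in $\tilde O(\rho^\omega D)$ operations.

*Proof.* Suppose $D=1$, so that $E$ is constant. Number the coordinates so that $w_1\le\dots\le w_\rho$. Compute a unit lower triangular $L$ such that the non-zero rows of $LE$, indexed by $I$, are independent. The $j$th entry of $uL$ is a constant combination of the $u_i$ with $i\ge j$, so $\|uL\|_w\le\|u\|_w$. The same holds for $L^{-1}$, which gives equality. Every vector has the form $uL$, and $uL\in V$ exactly when $x-\alpha_1$ divides $u_i$ for all $i\in I$. We therefore obtain $(B,w')$ from $(L,w)$ by multiplying row $i$ by $x-\alpha_1$ and adding $q$ to $w_i$, for each $i\in I$.

For $D>1$, write $M=M_1M_2$ with degrees $\lfloor D/2\rfloor$ and $\lceil D/2\rceil$. Recursively find $(B_1,w')$ for the input $(E\bmod M_1,\,M_1,\,w)$. Then $E'=B_1E/M_1$ is a polynomial matrix, and $V$ consists of the vectors $uB_1$ with $uE'\equiv0\bmod M_2$. Recursively find $(B_2,w'')$ for the input $(E'\bmod M_2,\,M_2,\,w')$. The rows of $B_2B_1$ generate $V$, have degree at most $D$, and satisfy
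$$\|uB_2B_1\|_w=\|uB_2\|_{w'}=\|u\|_{w''}.$$
Each of the $O(\log D)$ levels of the recursion costs $\tilde O(\rho^\omega D)$. ∎

**Remark 5.** Orthogonality is Forney's predictable degree property [17]. The algorithm is the order basis recursion of [12], [4], taken at arbitrary points. Versions of it are used for Reed–Solomon interpolation in [18], [9].

## IV. Fast Guruswami–Sudan Decoding

Fix $s,\ell\ge1$. Let $\mathcal O_i$ be the local ring at $P_i$, and let $\pi_i$ be a local parameter.

**Definition 6.** An *interpolation polynomial* is a non-zero $Q\in\mathcal A[z]$ with $\deg_zQ\le\ell$ that has a zero of multiplicity at least $s$ at each $(P_i,r_i)$. The last condition means that $Q\in(\pi_i,z-r_i)^s$ in $\mathcal O_i[z]$.

The decoder computes such a $Q$ with least $\delta_m(Q)$, and then finds the roots of $Q$ in $\mathcal L_m$.

### A. Finding $Q$ from a Congruence

**Lemma 7.** The multiplicity conditions hold for all $i$ if and only if
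$$Q(R+Gz)\equiv0\pmod{G^s}.\tag{3}$$
They amount to at most $ns(s+1)/2$ linear equations over $\mathbb F$.

*Proof.* The function $G$ is a local parameter at $P_i$, and $R-r_i\in G\mathcal O_i$. So $(\pi_i,z-r_i)=(G,z-R)$. Write $Q=\sum_bU_b\,(z-R)^b$ with $U_b\in\mathcal A$. The condition at $P_i$ says that $U_b$ vanishes there to order at least $s-b$, for each $b<s$. This gives $s(s+1)/2$ equations per point. All of them hold if and only if $G^{s-b}\mid U_b$ for each $b<s$. That is (3), because $Q(R+Gz)=\sum_bG^bU_bz^b$. ∎

For Reed–Solomon codes, these divisibility conditions are the key equations of Zeh, Gentner and Augot [19]. For Hermitian codes they are implicit in [3].

**Proposition 8.** An interpolation polynomial with least $\delta_m(Q)$ can be computed in $\tilde O(\ell^\omega s\,q^{\omega+2})$ operations. It satisfies $\delta_m(Q)\le sn$.

*Proof.* The polynomials of $z$-degree at most $\ell$ form a free $\mathbb F[x]$-module of rank $\rho=q(\ell+1)$, with basis $y^jz^t$. If $y^jz^t$ is given the weight $(q+1)j+tm$, the norm is $\delta_m$.

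Condition (3) reads $vE\equiv0\bmod G^s$, where the rows of $E$ are the coordinate vectors of the $y^j(R+Gz)^t\bmod G^s$. Each row after the first is obtained from an earlier one by multiplying by $y$ or by $R+Gz$ and reducing, at cost $\tilde O(\ell sq^3)$. So $E$ costs $\tilde O(\ell^2sq^4)$.

Apply Proposition 4 with $M=G^s$ and $D=sq^2$, and take a row of least norm. Its norm is at most $sn$, since $G^s$ is an interpolation polynomial. ∎

### B. Root Finding at Infinity

We arrange the search for roots in a tree. In the definition below, $d$ bounds the order of the part of a root that is still unknown.

**Definition 9.** A *node* is a triple $(Q,d,N)$, where $d,N\in\mathbb Z$ and $Q\in\mathcal A[z]$ satisfies $\deg_zQ\le\ell$ and $\delta_d(Q)\le N$. Its *head* is
$$\bar Q=\sum_t[Q_t]_{N-td}\,z^t\in\mathbb F[z].$$
If $\bar Q=0$, the node has the single child $(Q,d,N-1)$. Otherwise its children are the triples
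$$\big(Q(z+h),\ d-1,\ N-1\big)\qquad\text{for }h\in\mathbb F\varphi_d\text{ with }\bar Q([h]_d)=0.$$

For any $h\in\mathcal L_d$, the substitution $z\mapsto z+h$ does not increase $\delta_d$. Expanding by the binomial theorem and using (2), we see that
$$(Q(z+h),d,N)\ \text{ is a node with head }\ \bar Q(z+[h]_d).\tag{4}$$

Children are again nodes. This is clear when $\bar Q=0$. In the other case, lowering $d$ by one lowers the weight of every term that involves $z$, and the constant coefficient of $Q(z+h)$ lies in $\mathcal L_{N-1}$ by (4).

A descendant in generation $k$ has the form $(Q(z+h),d',N-k)$, where $d'\le d$ and $h\in\mathcal L_d$ is the sum of the shifts along its path. We call $(h,d')$ its *label*. Note that $h$ has at most $k$ terms.

**Lemma 10.** Let $(Q,m,K-1)$ be a node with $Q\ne0$, and consider the tree formed by its generations $0,\dots,K$.

1. The functions $h$ in the labels of generation $K$ are exactly the roots of $Q$ in $\mathcal L_m$.
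2. The tree has at most $\ell$ leaves. Hence each generation has at most $\ell$ nodes, and fewer than $\ell$ nodes have more than one child.

*Proof.* 1) In a node $(Q(z+h),d,-1)$, the constant coefficient $Q(h)$ lies in $\mathcal L_{-1}=\{0\}$. So $h$ is a root.

Conversely, let $f\in\mathcal L_m$ be a root. We claim that every generation has a label $(h,d)$ with $f-h\in\mathcal L_d$. In generation $0$ this is $(0,m)$. If the head of such a node is zero, its child has the same label. Otherwise, apply (4) to the shift $f-h$. Since $Q(z+f)$ has constant coefficient zero, $[f-h]_d$ is a root of the head, and the corresponding child has the claimed property. In generation $K$, the non-zero polynomial $Q(z+h)$ has negative $d$-weight. This forces $d<0$, so $f=h$.

2) For a node $(U,d,N)$ of the tree, let $\mu\le\ell$ be the largest $t$ with $\delta(U_t)+td=\delta_d(U)$. We show by induction from the leaves that its subtree has at most $\max(1,\mu)$ leaves. This is trivial for a leaf. If $\bar U=0$, the only child has the same $\mu$.

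Otherwise $\mu=\deg\bar U$. Consider a child with polynomial $U'=U(z+h)$, and let $e\ge1$ be the multiplicity of the root $[h]_d$ of $\bar U$. By (4), we have $\delta(U'_t)+td\le N$ for all $t$, with equality for $t=e$. For $t>e$ it follows that
$$\delta(U'_t)+t(d-1)\le N-t<N-e=\delta(U'_e)+e(d-1).$$
So the child's value of $\mu$ is at most $e$, and its subtree has at most $e$ leaves. These multiplicities sum to at most $\deg\bar U$. ∎

The next lemma allows the tree to be traversed without computing its polynomials in full.

**Lemma 11.** If $(Q,d,N)$ is a node and $\delta_d(Q-Q^*)\le N-k$, with $k\ge1$ and $\deg_zQ^*\le\ell$, then $(Q^*,d,N)$ is a node with the same labels in generations $0,\dots,k$.

*Proof.* For $h\in\mathcal L_d$ and $d'\le d$ we have
$$\delta_{d'}\big(Q(z+h)-Q^*(z+h)\big)\le\delta_d(Q-Q^*)\le N-k.$$
A head in generation $j<k$ only involves terms of $d'$-weight $N-j>N-k$. By induction on $j$, the two trees have the same heads in these generations, and heads determine the labels of the children. ∎

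**Lemma 12.** Let $(Q,d,N)$ be a node and $h\in\mathcal L_d$. Given the terms of $Q$ of $d$-weight above $N-k$ and the terms of $h$ of order above $d-k$, we can compute the terms of $Q(z+h)$ of $d$-weight above $N-k$ in $\tilde O(\ell qk)$ operations.

This is the usual fast Taylor shift with truncated products. The proof is in the appendix.

> **Algorithm 1:** $\mathsf{Descend}(Q,d,N,k)$
>
> **Input:** a node $(Q,d,N)$ and a power of two $k$.
> **Output:** the labels of its descendants in generation $k$.
>
> 1. Delete from $Q$ all terms of $d$-weight at most $N-k$.
> 2. If $k=1$, return the labels of the children.
> 3. For each $(h,d')$ in $\mathsf{Descend}(Q,d,N,k/2)$:
>    - Let $Q'$ consist of the terms of $Q(z+h)$ of $d$-weight above $N-k$.
>    - For each $(h',d'')$ in $\mathsf{Descend}(Q',d',N-k/2,k/2)$, output $(h+h',d'')$.

**Proposition 13.** Let $Q\in\mathcal A[z]$ be non-zero, with $\deg_zQ\le\ell$ and $\delta_m(Q)<K$. All roots of $Q$ in $\mathcal L_m$ can be computed in $\tilde O(\ell^2q(K+q))$ operations.

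*Proof.* Round $K$ up to a power of two and run $\mathsf{Descend}(Q,m,K-1,K)$. Step 1 does not change the output, by Lemma 11. The terms omitted from $Q'$ have $d'$-weight at most $(N-k/2)-k/2$, so Lemma 11 also justifies the calls that use $Q'$. The algorithm is therefore correct by induction on $k$, and by Lemma 10 it yields the roots.

The calls with parameter $k$ correspond to the nodes in generations $0,k,2k,\dots,K-k$ of the tree in Lemma 10. There are thus at most $\ell K/k$ of them. Each receives $O(\ell k)$ terms, because a monomial is determined by its weight and its $z$-degree. Each returns at most $\ell$ labels with at most $k$ terms apiece. Charge the computation of $Q'$ to the call that receives it. By Lemma 12, a call then costs $\tilde O(\ell qk)$, apart from Step 2. Summing over the $O(\log K)$ values of $k$ gives $\tilde O(\ell^2qK)$.

Step 2 is executed at most $\ell K$ times. If $\bar Q=0$ there is nothing to do, and if $\varphi_d=0$ we only test whether $\bar Q(0)=0$. Otherwise we compute $\gcd(\bar Q,z^{q^2}-z)$ by repeated squaring modulo $\bar Q$, in $\tilde O(\ell)$ operations. If the gcd has degree at most one, it displays the roots. If not, we try all elements of $\mathbb F$, in $O(\ell q^2)$ operations. The latter happens only at nodes with several children, hence fewer than $\ell$ times. ∎

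**Remark 14.** The descent is the algorithm of Wu and Siegel [11], which extends that of Roth and Ruckenstein [20]. The multiplicity argument in Lemma 10 comes from [20], and appears for power series in [5], [1], [10]. The halving is Alekhnovich's [5]. Li [21] also finds roots quickly at $P_\infty$, by a randomised method that works in the completed local ring and uses factor lifting and Cartier operators. We have not seen the halving applied to the descent in $\mathcal A$ itself, which is the step that removes the conversions.

### C. The Complete Decoder

**Theorem 15.** A deterministic algorithm computes, in $\tilde O(n^{(2+\omega)/3}\ell^\omega s)$ operations, an interpolation polynomial $Q$ with least $\delta_m(Q)$, its roots in $\mathcal L_m$, and their codewords. This list contains every codeword within distance $\tau$ of $r$, provided that some interpolation polynomial has $m$-weight less than $s(n-\tau)$. The proviso holds for every $r$ if
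$$\tau<\Big(1-\frac{s+1}{2(\ell+1)}\Big)n-\frac{m\ell}{2s}-\frac gs.\tag{5}$$

*Proof.* Compute $Q$ by Proposition 8. Proposition 13, with $K=sn+1$, finds its roots in $\tilde O(\ell^2sq^4)$ operations. There are at most $\ell$ roots, and encoding them costs $\tilde O(\ell n)$. Since $n=q^3$, the total is as stated.

The rest is the argument of Guruswami and Sudan [2]. If $f\in\mathcal L_m$ and $f(P_i)=r_i$, then $u=(f-R)/G$ lies in $\mathcal O_i$. By (3), $Q(f)=Q(R+Gu)$ vanishes to order at least $s$ at $P_i$. If this happens at $n-\tau$ points and $\delta_m(Q)<s(n-\tau)$, then $Q(f)$ has more zeros than its order, so $Q(f)=0$.

Finally, by Proposition 1, the polynomials of $z$-degree at most $\ell$ and $m$-weight less than $s(n-\tau)$ form a space of dimension at least $\sum_{t=0}^\ell\big(s(n-\tau)-tm-g\big)$. Inequality (5) says precisely that this exceeds the $ns(s+1)/2$ equations of Lemma 7. ∎

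## V. Fast Power Decoding

Power decoding is due to Schmidt, Sidorenko and Bossert [22] for Reed–Solomon codes. We solve the same key equations as [1], using the two algorithms above.

### A. The Key Equations

**Definition 16.** A *solution of the key equations* is a tuple $(\lambda,\psi_1,\dots,\psi_\ell)\in\mathcal A^{\ell+1}$ with $\lambda\ne0$ such that
$$\psi_t\equiv\lambda R^t\pmod G\qquad\text{and}\qquad\delta(\psi_t)\le\delta(\lambda)+tm\qquad(1\le t\le\ell).$$
It is *minimal* if $\delta(\lambda)$ is as small as possible.

By Proposition 1, the congruences say that $\psi_t(P_i)=\lambda(P_i)r_i^t$ for all $i$. The tuple $(G,0,\dots,0)$ is a solution, so a minimal solution exists and has $\delta(\lambda)\le n$.

**Proposition 17.** A minimal solution can be computed in $\tilde O(\ell^\omega q^{\omega+2})$ operations.

*Proof.* Identify $\mathcal A^{\ell+1}$ with $\mathbb F[x]^\rho$, where $\rho=q(\ell+1)$. The congruences read $vE\equiv0\bmod G$, where $E$ is the matrix, reduced modulo $G$, of the map
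$$(\lambda,\psi_1,\dots,\psi_\ell)\mapsto(0,\ \psi_1-\lambda R,\ \dots,\ \psi_\ell-\lambda R^\ell).$$
Building $E$ requires only the products $y^jR^t\bmod G$, and costs $\tilde O(\ell^2q^4)$.

Give the coefficient of $y^j$ the weight $(q+1)j$ in $\lambda$, and the weight $(q+1)j-tm-\frac12$ in $\psi_t$. The norm of a tuple is then
$$\max\Big\{\delta(\lambda),\ \max_t\big(\delta(\psi_t)-tm-\tfrac12\big)\Big\}.$$
This is an integer exactly when $\lambda\ne0$ and all the order bounds hold, and in that case it equals $\delta(\lambda)$. Apply Proposition 4 with $M=G$, and take a row of least integral norm. ∎

### B. Recovering the Message

**Theorem 18.** A deterministic algorithm computes, in $\tilde O(n^{(2+\omega)/3}\ell^\omega)$ operations, a minimal solution of the key equations, and returns $\psi_1/\lambda$ if this lies in $\mathcal L_m$. Otherwise it reports failure.

Suppose $r$ differs from the codeword of $f\in\mathcal L_m$ in $\epsilon$ positions. The algorithm returns $f$ in each of the following cases:

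1. $2\epsilon<n-m-g$;
2. $\epsilon<n-m-g$, and the computed $\lambda$ vanishes at the error positions, as it does when it is the error locator.

Any function returned has its codeword within distance $\epsilon+g$ of $r$.

*Proof.* Use Proposition 17, and then apply Proposition 13 to $\lambda z-\psi_1$. This polynomial has $m$-weight $\delta(\lambda)+m<2n$, so the second step costs $\tilde O(q^4)$.

Since $\dim\mathcal L_{\epsilon+g}>\epsilon$, some non-zero $\Lambda\in\mathcal L_{\epsilon+g}$ vanishes at the error positions. Then $(\Lambda,\Lambda f,\dots,\Lambda f^\ell)$ is a solution, and minimality gives $\delta(\lambda)\le\epsilon+g$.

The function $\psi_1-\lambda f$ therefore has order at most $\epsilon+g+m$. Its value at $P_i$ is $\lambda(P_i)(r_i-f(P_i))$, so it has at least $n-\epsilon$ zeros in case 1 and at least $n$ zeros in case 2. In both cases this exceeds $\epsilon+g+m$, and $\psi_1=\lambda f$.

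If the algorithm returns $f'$, then $\lambda(P_i)(r_i-f'(P_i))=0$ for all $i$. So $f'$ disagrees with $r$ in at most $\delta(\lambda)\le\epsilon+g$ positions. ∎

**Remark 19.** These are the guarantees of success proved in [1]. Nielsen and Beelen also give heuristic and experimental evidence that, for random errors up to about the Sudan radius, a minimal $\lambda$ is usually the error locator. They prove no bound on the failure probability, and neither do we.

## VI. Conclusion

Both complexity bounds of [1] follow from Propositions 4 and 13. Each proposition iterates an elementary step that reads only a small part of its input: the value at one point $x=\alpha$ in the first, and the terms of top weight in the second. Halving the number of steps makes both iterations fast. The resulting decoders are deterministic, and all functions stay in the basis $x^iy^j$ from input to output.

## Appendix: Truncated Shifts

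*Proof of Lemma 12.* All weights here are $d$-weights. Each polynomial comes with an upper bound $a$ on its weight, and we store only its terms of weight above $a-k$. If $U$ and $V$ have bounds $a$ and $b$, we give $UV$ the bound $a+b$. The stored part of $UV$ then depends only on the stored parts of $U$ and $V$.

To multiply, encode each stored monomial $x^iy^jz^t$ as $X^uY^jZ^t$, where $0\le u<k$ is the amount by which its weight falls short of the bound. Weights add, and the exponent $i$ is determined by the weight together with $j$ and $t$. So the product as polynomials in $x,y,z$ can be read off from the product of the encodings. We then apply (1) and truncate. For $z$-degree at most $e\ge1$, this costs $\tilde O(eqk)$.

Now let $e$ be the largest power of two not exceeding $\ell$, and write $Q=U+z^eV$, with $U$ and $V$ of $z$-degree less than $e$. Then
$$Q(z+h)=U(z+h)+(z+h)^e\,V(z+h).$$
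The polynomials $U$, $V$ and $(z+h)^e$ have the bounds $N$, $N-ed$ and $ed$. Compute the powers of $z+h$ by repeated squaring, and shift $U$ and $V$ recursively. There are $O(\log(\ell+1))$ levels, each of cost $\tilde O(\ell qk)$. ∎
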